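\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\def\Lm{\Lambda}
\def\ii{\mathbf{i}}
\def\g{\mathfrak{g}}
\def\T{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\conv{\mathrm{conv}\,}

\begin{document}

\title{Convexity of Berenstein-Kazhdan decoration functions and the range of the decoration graph algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanakubo, Koshevoy and Nakashima gave an algorithm listing the monomials of the summand $\Delta_{w_0\Lm_i,s_i\Lm_i}$ of the Berenstein-Kazhdan half-potential, for reduced words of $w_0$, provided that the weights of the corresponding fundamental module have coordinates between $-2$ and $2$. Under this hypothesis we treat all generalized minors and all words, reduced or not. We prove that the monomials are exactly the lattice points of the Newton polytope, and we give a procedure listing them. In the classical types and in type ${\rm G}_2$, the monomials of the half-potential are therefore exactly the integral inequalities of simple root weight that hold on the string cone.

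We also determine the exact range of the original algorithm: apart from type ${\rm G}_2$, it fails for some reduced word whenever the hypothesis fails. Finally, we show that in types ${\rm F}_4$ and ${\rm E}_8$ the monomials need not be the lattice points of any convex set.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite dimensional simple Lie algebra. The half-potential $\Phi^h_{BK}=\sum_{i\in I}\Delta_{w_0\Lm_i,s_i\Lm_i}$ of \cite{KN} is one half of the decoration function of \cite{BK}. In the chart $\theta^-_\ii$ attached to a reduced word $\ii$ of the longest element $w_0$, it is a Laurent polynomial in $t_1,\dots,t_N$. Reading each monomial $t^d$ as the inequality $\sum_k d_kz_k\ge0$, one obtains a cone $\mathcal{C}_\ii\subset\mathbb{R}^N$. This is a string cone \cite{BZ,Lit}, and its integer points realize the crystal $B(\infty)$ of the Langlands dual algebra \cite{KN}.

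The monomials are indexed by the $\ii$-trails of Berenstein and Zelevinsky \cite{BZ}. Trails are defined by the non-vanishing of a vector, so they are hard to list. In type ${\rm A}$ the inequalities are given by the paths of Gleizer and Postnikov \cite{GP}, and the minuscule case was settled in \cite{KKN1}. The main theorem of \cite{KKN2} generates the monomials of the $i$-th summand by a local rule, assuming that $\lambda=-w_0\Lm_i$ satisfies
\begin{equation}\label{lev}
|\langle h_j,\mu\rangle|\le2\quad\text{for all $j\in I$ and all weights $\mu$ of $V(\lambda)$.}
\end{equation}
The rule is also verified there for type ${\rm G}_2$.

Two questions remain. The first is whether the rule needs (\ref{lev}). The second is whether the monomials can be described without recursion, as the integer points of a polytope. Joseph \cite[1.7]{J} raised the second question in his study of trails and $S$-sets. In view of \cite{GKS,LFS}, it is also related to Fei's saturation conjecture for $F$-polynomials \cite{Fei}.

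Our main result (Theorem \ref{main}) says that under (\ref{lev}) the trails between any two extremal weights, along any word, are the integer points of their convex hull. It also gives a graph that lists them. Thus the setting of \cite{KKN2} is enlarged from one minor to all generalized minors, and from reduced words to all words. Theorem \ref{range} answers the first question completely. Theorem \ref{holes} shows that the second question has a negative answer in general. For the half-potential, the indices $i$ are distributed as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\g$ & classical, ${\rm G}_2$ & ${\rm E}_6$ & ${\rm E}_7$ & ${\rm E}_8$ & ${\rm F}_4$\\ \hline
rule correct, monomials convex & all & $1,2,4,5,6$ & $1,5,6,7$ & $1,7$ & $1,4$\\ \hline
rule fails, convexity fails & & & & $3$ & $2$\\ \hline
rule fails, convexity open & & $3$ & $2,3,4$ & $2,4,5,6,8$ & $3$\\ \hline
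\end{tabular}
\end{center}
The first row concerns all reduced words, and ``fails'' means failure for some reduced word. We have not decided convexity for the ten indices in the last row. As an example of the second row, take type ${\rm F}_4$, $i=2$ and
\begin{equation}\label{f4word}
\ii=(4,2,1,3,2,3,4,3,2,3,2,1,2,3,2,1,4,3,2,1,3,4,2,3).
\end{equation}
Then the first two of the monomials
\begin{equation}\label{f4mon}
\frac{t_4^2t_{10}^2}{t_{11}t_{13}},\qquad \frac{t_6^2t_8^2}{t_{11}t_{13}},\qquad \frac{t_4t_6t_8t_{10}}{t_{11}t_{13}}
\end{equation}
appear, but the third, which is their geometric mean, does not.

Like \cite{KKN2}, we rewrite monomials in the Chevalley generators by means of (\ref{lev}). Here we do so in all modules $V(n\lambda)$ at once, and this is what gives convexity. The non-convex examples use preprojective algebras, following \cite{Lu,GLS,AIRT,BKT}.

Sections 2 and 3 collect the facts we need on trails and on preprojective algebras. Section 4 states the theorems. Section 5 proves the main theorem and its corollary, and Section 6 treats the exceptional cases.

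\section{$\ii$-trails and generalized minors}

\subsection{Notation}

We write $e_j,f_j,h_j$ $(j\in I)$ for the Chevalley generators, $\alpha_j$ and $\Lm_j$ for the simple roots and fundamental weights, and $W$ for the Weyl group. We put $a_{j,m}=\langle h_j,\alpha_m\rangle$ and $N=l(w_0)$. Nodes are numbered as in \cite{KKN2}. The diagram ${\rm E}_n$ is the chain $1,\dots,n-1$ with the node $n$ joined to $3$ $(n=6,7)$ or to $5$ $(n=8)$. In type ${\rm F}_4$ the roots $\alpha_1,\alpha_2$ are long.

A {\it word} is any sequence $\ii=(i_1,\dots,i_l)$ in $I$. Since operators act from right to left, we also write $[j_1,\dots,j_l]$ for the word $(j_l,\dots,j_1)$. {\it Time $k$} is the moment when $j_1,\dots,j_k$ have acted.

\subsection{Trails}

Let $\lambda$ be dominant, and let $v_\xi,v_\eta\in V(\lambda)$ be extremal vectors of weights $\xi,\eta\in W\lambda$. The set of {\it trails} from $\xi$ to $\eta$ is
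\[
\T_\ii(\xi,\eta)=\Big\{c\in\Z_{\ge0}^l\ \Big|\ \sum_kc_k\alpha_{i_k}=\eta-\xi,\ \ e_{i_1}^{c_1}\cdots e_{i_l}^{c_l}v_\xi\ne0\Big\}.
\]
For $c\in\Z^l$ put $\gamma_k=\xi+\sum_{m>k}c_m\alpha_{i_m}$ and $d_k=c_k+\langle h_{i_k},\gamma_k\rangle$. The map $c\mapsto d$ is affine and unitriangular, so it is a bijection of $\Z^l$. We call $t^d$ the monomial of $c$. If $\gamma_{k-1}=s_{i_k}\gamma_k$ on some part of the word, we say that $c$ goes {\it by reflections} there.

Let $\Psi_\ii(\xi,\eta)$ be the coefficient of $v_\eta$ in $\exp(x_1e_{i_1})\cdots\exp(x_le_{i_l})v_\xi$, and let $\theta^-_\ii(t)=\prod_k\exp(t_kf_{i_k})t_k^{-h_{i_k}}$.

\begin{thm}[{\cite[Theorem 5.8]{BZ}}]
Let $\lambda$ be fundamental and $\ii$ any word. With the standard normalization of extremal vectors, $\Psi_\ii(\xi,\eta)$ is a combination with positive coefficients of the $x^c$, $c\in\T_\ii(\xi,\eta)$. The minor $\Delta_{u\Lm_i,v\Lm_i}\circ\theta^-_\ii$ is a combination with positive coefficients of the monomials of the trails from $-v\Lm_i$ to $-u\Lm_i$.
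\end{thm}

Extremal matrix coefficients are multiplicative in $\lambda$. Hence, for dominant $\lambda,\lambda'$ and $u,v\in W$,
\begin{equation}\label{add}
\T_\ii(v(\lambda+\lambda'),u(\lambda+\lambda'))=\T_\ii(v\lambda,u\lambda)+\T_\ii(v\lambda',u\lambda').
\end{equation}
If $\ii$ is a reduced word of $w_0$, then $\Psi_\ii(w_0\lambda,\lambda)$ has no zero on $(\C^\times)^N$, because this torus maps into $B^-w_0B^-$. So it is a monomial, and
\begin{equation}\label{one}
\T_\ii(w_0\lambda,\lambda)\ \text{consists of the trail by reflections alone.}
\end{equation}

\subsection{The decoration graph}\label{rule}

Let $j^+$ be the least $m>j$ with $i_m=i_j$. The {\it move at $j$} raises $c_j$ by one and lowers $c_{j^+}$ by one. It divides the monomial by $A_j=t_jt_{j^+}\prod_{j<m<j^+}t_m^{a_{i_m,i_j}}$.

Let $\ii$ be a reduced word of $w_0$, and put $\beta_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}$, $\xi=-s_i\Lm_i$ and $\eta=-w_0\Lm_i$. The {\it decoration graph} of \cite{KKN2} starts at the monomial $t_k$ with $\beta_k=\alpha_i$. It performs the move at $j$ whenever $d_j>0$, $c_{j^+}>0$ and one of the following holds:
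\begin{enumerate}
\item[(a)] $d_{j^+}<d_j$;
\item[(b)] $d_{j^+}=d_j$, and the first $m>j^+$ with $i_m=i_j$ and $(d_m,c_m)\neq(0,0)$ exists and has $(d_m,c_m)=(-1,1)$.
\end{enumerate}

\section{Chains of modules over preprojective algebras}

\subsection{Chains}

First let $\g$ be simply laced. A module $B$ over the preprojective algebra consists of spaces $B(j)$ and maps in both directions along each edge. These maps assemble into
\[
B(j)\xrightarrow{\ \out_j\ }\bigoplus_{m\sim j}B(m)\xrightarrow{\ \inn_j\ }B(j),
\]
and the relations are $\inn_j\out_j=0$. No signs are needed, since the diagram is a tree. Let $S_j$ be the simple modules and $P_j$ their projective covers.

Write $-w_0\lambda=\sum m_j\Lm_j$ and put $P=\bigoplus P_j^{m_j}$. We use the realization of $V(\lambda)$ by constructible functions \cite{Lu,GLS} in the following form. For $\xi\in W\lambda$ there is a unique submodule $R_\xi\subset P$ with $\underline{\dim}\,P/R_\xi=\xi-w_0\lambda$. A {\it chain} along $[j_1,\dots,j_l]$ is a sequence of submodules
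\[
R_\xi=R_0\supset R_1\supset\cdots\supset R_l=R_\eta
\]
in which $R_{k-1}/R_k$ is a sum of copies of $S_{j_k}$. The numbers of copies form its {\it type} $c$. The coefficient of $x^c$ in $\Psi_\ii(\xi,\eta)$ is the Euler characteristic of the variety of chains of type $c$.

If $\g$ is not simply laced, we embed it as the fixed subalgebra of a simply laced algebra and replace each letter by the corresponding orbit of commuting letters. Then $\Psi_\ii$ is obtained from the simply laced polynomial by identifying the variables in each orbit. A chain now means a chain for the larger algebra, and its type is summed over the orbits.

\begin{lem}\label{chain}
\begin{enumerate}
\item[(1)] Every trail is the type of a chain. The type of every chain lies in $\conv\T_\ii(\xi,\eta)$.
\item[(2)] If chains exist, there is a smallest one, and every chain is reached from it through chains whose types differ by single moves.
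\end{enumerate}
\end{lem}

\begin{proof}
By positivity we may assume that $\g$ is simply laced. The first claim is clear. If $R,R'$ are chains, so are $R\cap R'$ and $R+R'$, and the sum of the two types is unchanged. So a vertex of the convex hull of all types belongs to a single chain, and its coefficient is $1$ (this argument is standard, cf.\ \cite{BKT,Fei}). This proves (1).

The smallest chain $R^{\min}$ is the intersection of all chains. The space $R_k(j)$ is constant on each interval of time between letters $j$. Regard a chain as a representation of the quiver whose vertices are these intervals, with the inclusions and the structure maps as arrows. This representation is nilpotent. If $R\ne R^{\min}$, then $R/R^{\min}$ has a one-dimensional quotient, supported on an interval between two consecutive letters $j$. Its kernel defines a smaller chain, from which $R$ is obtained by one move.
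\end{proof}

\subsection{Families}\label{fam}

Let $\g$ be simply laced. The reflection functor $\Sigma_j$ replaces $B(j)$ by the cokernel of $\out_j$. The map $\inn_j$ induces $\tau:(\Sigma_jB)(j)\to B(j)$. The new incoming map is the projection, and the new outgoing map is $\out_j\tau$.

For a linear form $\zeta$ on the root space, a non-zero module $B$ is {\it $\zeta$-stable} if $\zeta(\underline{\dim}\,B)=0$ and $\zeta(\underline{\dim}\,Y)<0$ for all submodules $0\ne Y\ne B$. If $\zeta(\alpha_j)>0$, then $\Sigma_j$ is a bijection from $\zeta$-stable to $s_j\zeta$-stable modules, up to isomorphism \cite{SY}.

Take a reduced word $[j_1,\dots,j_N]$ of $w_0$, and put $w_k=s_{j_k}\cdots s_{j_1}$ and $B_k=\Sigma_{j_k}\cdots\Sigma_{j_1}S_i$. Suppose that $\zeta^+$ vanishes on $\alpha_i$ and is positive on the other simple roots. Then $S_i$ is the only $\zeta^+$-stable module. Therefore
\begin{equation}\label{stab}
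B_k\ \text{is the only $w_k\zeta^+$-stable module, as long as $w_k\alpha_i>0$.}
\end{equation}

Trails from $-s_i\Lm_i$ to $-w_0\Lm_i$ correspond to chains from ${\rm rad}\,P_i$ to $0$. Let $\underline R$ be the smallest of these chains. By (\ref{one}) and the proof of Lemma \ref{chain}, there is a unique chain $\overline R$ from $P_i$ to $0$. It contains every chain $R$, since $R+\overline R$ also starts at $P_i$.

We have $\overline R_k/\underline R_k\cong B_k$, and the inclusions induce the maps $\tau$. These are the layers of \cite{AIRT}; see also \cite[Section 5]{BKT}. Indeed, in both chains the space at $j_k$ at time $k$ is the image of $\inn_{j_k}$. So, inductively, $\overline R_k/\underline R_k$ is a quotient of $B_k$. Both have dimension vector $w_k\alpha_i$ while this root is positive, and both vanish afterwards.

Thus a chain is the same as a {\it family} of submodules $X_k\subset B_k$ with $X_0=0$ such that
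\[
X_k(m)=X_{k-1}(m)\quad(m\ne j_k),\qquad \tau X_k(j_k)\subset X_{k-1}(j_k).
\]
The type of the chain is an injective affine function of the dimensions. The condition $X_0=0$ holds automatically if $X_k\ne B_k$ for some $k$, because $\overline R$ is unique.

\begin{lem}\label{prop}
Let $X\subset X'$ be submodules, $Z=X'/X$ and $j=j_k$.
\begin{enumerate}
\item[(1)] Suppose that they lie in $B_{k-1}$ and that $\inn_j$ vanishes on $Z$. Then both extend to time $k$ with the same space at $j$, namely the image of $\bigoplus_{m\sim j}X'(m)$.
\item[(2)] Suppose that they lie in $B_k$ and that $\out_j$ vanishes on $Z$. Then both extend to time $k-1$ with the same space at $j$, namely $\tau X'(j)$.
\end{enumerate}
In particular, once $Z$ is semisimple, the pair extends to the end, or back to the beginning, of the word so that $X$ and $X'$ agree on every newly created space.
\end{lem}

\begin{proof}
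In (1) the hypothesis says that $\tau$ maps the new space into $X(j)$. In (2) it says that $\out_j$ maps the new space into $\bigoplus X(m)$. The other conditions follow from the definitions. In both cases the new quotient is obtained from $Z$ by replacing $Z(j)$ with $0$.
\end{proof}

\section{Main theorem}

\subsection{Statements}

\begin{thm}\label{main}
Let $\lambda$ be a dominant weight satisfying {\rm(\ref{lev})}, let $\xi,\eta\in W\lambda$, and let $\ii$ be any word of length $l$. Put $\T=\T_\ii(\xi,\eta)$.
\begin{enumerate}
\item[(1)] $\T=\Z^l\cap\conv\T$.
\item[(2)] If $\T$ is not empty, it contains a trail from which all others are obtained by sequences of moves that stay in $\T$.
\item[(3)] Membership in $\T$ is decided by the procedure of Subsection \ref{str}, which uses only braid moves and weights.
\end{enumerate}
\end{thm}

Hence, if $-w_0\Lm_i$ satisfies (\ref{lev}), the monomials of every minor $\Delta_{u\Lm_i,v\Lm_i}\circ\theta^-_\ii$ are the lattice points of its Newton polytope. They can all be listed from any one of them, by multiplying by the $A_j^{\pm1}$ and testing each candidate with (3).

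In the next three statements, $\ii$ is a reduced word of $w_0$.

\begin{cor}\label{cone}
Suppose that $-w_0\Lm_i$ satisfies {\rm(\ref{lev})} or that $\g$ is of type ${\rm G}_2$. For $d\in\Z^N$, the monomial $t^d$ appears in $\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_\ii$ if and only if
\[
\sum_kd_k\beta_k=\alpha_i\qquad\text{and}\qquad\sum_kd_kz_k\ge0\quad\text{for all }z\in\mathcal{C}_\ii.
\]
\end{cor}

\begin{thm}\label{range}
The vertices of the decoration graph are the monomials of $\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_\ii$ for every $\ii$ if and only if $-w_0\Lm_i$ satisfies {\rm(\ref{lev})} or $\g$ is of type ${\rm G}_2$.
\end{thm}

\begin{thm}\label{holes}
For $(\g,i)=({\rm F}_4,2)$ and $({\rm E}_8,3)$ there is a word $\ii$ such that the Newton polytope of $\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_\ii$ contains a lattice point whose monomial does not appear.
\end{thm}

\subsection{An example}

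\begin{ex}
The bound $2$ in Theorem \ref{main} cannot be raised to $3$. Let $\g$ be of type ${\rm C}_3$ with $\alpha_3$ long, and put $\lambda=\Lm_1+\Lm_3$ and $\ii=(1,2,3,2,3,2,1,2,3,2,3,2,1)$. By (\ref{add}), the vectors
\[
(1,1,1,2,2,0,2,2,0,0,1,1,1),\qquad(1,1,1,0,0,2,2,0,2,2,1,1,1)
\]
are trails from $-\lambda$ to $\lambda$. In both, the summand for $\Lm_1$ is the subword $(1,2,3,2,1)$, which uses the positions $1,2,12,13$ and one of $5,9$.

Suppose that their midpoint were such a sum. A trail from $-\Lm_3$ to $\Lm_3$ begins and ends with the letter $3$, so the positions $1,2,12,13$ would belong to $\Lm_1$. The summand for $\Lm_3$ would then have exponent $1$ at the positions $3,4,10,11$ and at one of $5,9$. So it would begin or end with $e_3e_2e_3$. But in $V(\Lm_3)$ this operator kills the lowest weight vector and, dually, never produces the highest one.
\end{ex}

\section{Proof}

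\subsection{Straightening}\label{str}

In type ${\rm G}_2$, the only non-trivial module satisfying (\ref{lev}) has dimension $7$. There, $c\ge0$ with $\gamma_0=\eta$ is a trail if and only if all $\gamma_k$ are weights. This is the required test. It proves (1), since the weights are the lattice points of their convex hull. From now on we exclude ${\rm G}_2$ in this subsection.

Let $c\in\Z^l_{\ge0}$ satisfy $\gamma_0=\eta$. Call $(\ii,c)$ {\it $n$-good} if $nc\in\T_\ii(n\xi,n\eta)$. We may prolong $(\ii,c)$ at both ends by reflections, so that $\xi=w_0\lambda$ and $\eta=\lambda$. This does not affect $n$-goodness for any $n$.

Call the pair {\it bounded} if $|\langle h,\gamma_k\rangle|\le2$ for all $k$ and all coroots $h$. An $n$-good pair is bounded, because the weights $\mu$ of $V(n\lambda)$ satisfy $|\langle h,\mu\rangle|\le2n$.

\begin{lem}\label{move}
Let $(\ii,c)$ be bounded, and let $\ii'$ be obtained from $\ii$ by a braid move or by merging two equal adjacent letters. There is an explicit $c'$ with the following properties.
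\begin{enumerate}
\item[(i)] If $(\ii,c)$ is $n$-good, so is $(\ii',c')$.
\item[(ii)] If $(\ii',c')$ is $1$-good, so is $(\ii,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be the weight on which the affected block acts. It suffices to find a new block with the following property. After the exponents are multiplied by $n$, the old block is a scalar multiple of the new one on $V(n\lambda)_{n\mu}$, and the scalar is non-zero for $n=1$.

Merging and commuting letters are trivial. If some exponent in the block is zero, the remaining letters, merged where possible, form a subword of the other side of the braid relation. So we assume that all exponents are positive.

{\it Type ${\rm A}_2$.} Let the block be $e_j^ae_m^be_j^{a'}$. Boundedness for $h_j+h_m$ and for $h_j$ gives $a+b+a'\le4$ and $2(a+a')\le4+b$. So the exponents are $(1,2,1)$ or $(1,1,1)$. In the first case we use the Verma relation $e_j^ne_m^{2n}e_j^n=e_m^ne_j^{2n}e_m^n$.

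In the second case boundedness gives $p:=\langle h_j,\mu\rangle+2\in\{0,1\}$. The monomials along $(m,j,m)$ span the algebra generated by $e_j$ and $e_m$. Hence $e_j^ne_m^ne_j^n$ is a combination of the $e_m^{n-s}e_j^{2n}e_m^s$, $0\le s\le n$. On $V(n\lambda)$ the operator $e_j^{2n}$ is non-zero only on the $h_j$-eigenspace $-2n$. So only the term $s=np$ can be non-zero on $V(n\lambda)_{n\mu}$. We take $e_m^{1-p}e_j^2e_m^p$ as the new block. For $n=1$ the scalar is $1/2$, by the Serre relation.

{\it Type ${\rm B}_2$.} Use coordinates $(x,y)$ in which the short root is $\alpha_j=(0,1)$ and the long root is $\alpha_m=(1,-1)$. Boundedness gives $|x|,|y|\le1$. So both exponents of $e_m$ are $1$, and the block leads from some $(-1,y)$ to some $(1,y')$ through integer points of the square.

The path meets a corner. Otherwise the first $e_m$ starts at $(-1,0)$ and the second ends at $(1,0)$, and the letter $j$ outside them starts or ends at a corner. As the new block we take $e_j^{1+y'}e_m^2e_j^{1-y}$. Its letters form a subword of both sides of the braid relation, and it also meets a corner.

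Decompose $V(n\lambda)$ under the rank two subalgebra. The only simple summands having a weight $(\pm n,\pm n)$ are those of highest weight $(n,n)$, so both scaled blocks vanish on all other summands. In the module of highest weight $(n,n)$, the weights with $x=\pm n$ have multiplicity one. The new block is non-zero there, since it runs along two sides and one diagonal of the square. So the old block is a multiple of the new one.

For $n=1$ this module is the adjoint module. The old block is non-zero on it, because every step ends at a root or at zero, and no entry of the Cartan matrix vanishes.
\end{proof}

By Tits' theorem, braid moves and merges turn any word into a reduced word. The {\it straightening procedure} performs these operations by Lemma \ref{move}, and rejects as soon as the pair is not bounded. It then completes the word to a reduced word of $w_0$ with zero exponents. It accepts if and only if the result is the trail by reflections.

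\subsection{Proof of Theorem \ref{main}}

If $(\ii,c)$ is $n$-good for some $n$, it stays so during the procedure, by (i). It is then accepted, by (\ref{one}) for $n\lambda$. If it is accepted, it is $1$-good by (ii). This proves (3), and it shows that an $n$-good pair is $1$-good.

Now let $c\in\Z^l\cap\conv\T$. For some $n$, the vector $nc$ is a sum of $n$ trails. By (\ref{add}) the pair $(\ii,c)$ is $n$-good, so $c\in\T$. This proves (1).

By (1) and Lemma \ref{chain} (1), in every type the trails are exactly the types of chains. So (2) follows from Lemma \ref{chain} (2). \qed

\subsection{Proof of Corollary \ref{cone}}

We have $\gamma_{k-1}=s_{i_k}\gamma_k+d_k\alpha_{i_k}$. Applying $s_{i_N}\cdots s_{i_k}$ and summing over $k$ shows that every monomial of the $j$-th summand satisfies $\sum d_k\beta_k=\alpha_j$. So the conditions are necessary.

Conversely, suppose that $d$ satisfies them. By Farkas' lemma, $d$ is a non-negative combination of exponent vectors of $\Phi^h_{BK}\circ\theta^-_\ii$. Comparing weights, we see that only the $i$-th summand contributes (cf.\ \cite{KS}) and that the coefficients sum to $1$. So $d$ lies in the Newton polytope. Under (\ref{lev}) we conclude by Theorem \ref{main}.

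In type ${\rm G}_2$, the two summands that are not single monomials are listed in \cite[6.2]{KKN2}. Write their monomials as $t_1\prod_jA_j^{-a_j}$. For $\ii=(1,2,1,2,1,2)$ they are the $13$ integer solutions of
\[
a_1\le1,\qquad a_2\le3a_1,\qquad 3a_3\le2a_2,\qquad 0\le2a_4\le3a_3.
\]
For $\ii=(2,1,2,1,2,1)$ they are the $6$ integer solutions of $0\le2a_4\le a_3\le2a_2\le2a_1\le2$. \qed

\section{Exceptional types}

\subsection{Proof of Theorem \ref{range}}

The ``if'' part is the result of \cite{KKN2}. In each remaining case we find a trail to which rule (a) of Subsection \ref{rule} applies and produces a non-trail. The set of monomials is then not closed under the rule, so it is not the vertex set of the graph.

{\it Types ${\rm E}_6$ and ${\rm F}_4$.} We use the following data, where $L$ is the subdiagram obtained by deleting $o$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
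$(\g,i)$ & $\mathsf a$ & $\mathsf b$ & $o$ & $L$ & $\nu$ & $\eta|_L$ in standard coordinates\\ \hline
$({\rm E}_6,3)$ & $2,4$ & $1,5$ & $6$ & ${\rm A}_5$ & $\Lm_1+\Lm_5$ & $(1,1,2,-1,0,0)$\\
$({\rm F}_4,2)$ & $3$ & $4$ & $1$ & ${\rm C}_3$ & $2\Lm_4$ & $(1,1,3)$\\
$({\rm F}_4,3)$ & $2$ & $1$ & $4$ & ${\rm B}_3$ & $\Lm_1$ & $(\frac12,\frac12,\frac32)$\\ \hline
\end{tabular}
\end{center}
Take a reduced word of $w_0$ of the form
\[
[\,\mathsf a,i,o\mid\mathsf b,\mathsf a,i,\mathsf a,\mathsf b,i,\mathsf a,i\mid\dots].
\]
It exists because $w=s_os_is_{\mathsf a}$ is minimal in $W_Lw$, and the middle block followed by $\mathsf a$ is a reduced word of the longest element of $W_L$. Let $y$ be the element given by the middle block.

Along the first block, go by reflections from $-s_i\Lm_i$ to $\xi=-ws_i\Lm_i$. The vector $v_\xi$ generates the simple $L$-module of lowest weight $-\Lm_i-\nu$. Let $\eta$ be its weight with $\eta|_L=\Lm_i-s_is_{\mathsf a}s_{\mathsf b}\nu$. The table shows that $\eta$ is extremal.

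By (\ref{add}) and (\ref{one}), the trails from $\xi$ to $\eta$ along the middle block are the sums $c^0+c'$. Here $c^0$ is the trail by reflections from $-\Lm_i$ to $\Lm_i$, and $c'$ is any trail from $-\nu$ to $-s_is_{\mathsf a}s_{\mathsf b}\nu$. The trail $c^0$ has exponent $1$ at each letter $i$. So
\begin{equation}\label{pos}
\text{every trail from $\xi$ to $\eta$ has positive exponent at the second letter $i$.}
\end{equation}

Choose $c'$ to go by reflections along the first $\mathsf b,\mathsf a$, to have exponents $1,0,1$ at the three letters $i$, and to vanish elsewhere. Then $c^0+c'$ has exponents $2,1,2$ at the letters $i$. At these letters the value of $h_i$ changes as $-3\to1$, $-1\to1$, $-1\to3$, so the values of $d$ are $-1,0,1$. Thus rule (a) applies to the last two letters $i$. It lowers the exponent at the second one to $0$, and by (\ref{pos}) the result is not a trail.

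It remains to continue the trail from $\eta$ to the highest weight. The weight $\mu=-yw\Lm_i$ is joined to the highest weight by reflections along the last block. Let $E$ be the corresponding product of the $e_j$. Adding up the exponents, we find that $\eta-\mu$ is the positive root $\delta=w\alpha_i+\alpha_i$. Both weights are extremal, so $v_\mu$ is a multiple of $f_\delta v_\eta$, where $f_\delta$ is a root vector of weight $-\delta$. Hence $Ef_\delta v_\eta$ is a highest weight vector.

Commuting an $f_j$ past a monomial along the last block only lowers exponents and produces elements of the Cartan subalgebra. Terms with an $f_j$ on the left have no highest weight component. So some monomial along the last block takes $v_\eta$ to a highest weight vector, as required.

{\it Types ${\rm E}_7$ and ${\rm E}_8$.} Let $J$ be the subdiagram of type ${\rm E}_6$ and $r$ the trivalent node. The following weights $\omega$ restrict to $\Lm_r$ on $J$. Reflecting repeatedly at negative coordinates shows that $\omega\in W\Lm_i$.
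\begin{center}
\begin{tabular}{|c|l|l|}\hline
$\g$ & $i$ & $\omega$\\ \hline
${\rm E}_7$ & $3,4,2$ & $\Lm_3-m\Lm_6$ for $m=0,1,2$\\
${\rm E}_8$ & $5,4,6,3$ & $\Lm_5-m\Lm_1$ for $m=0,1,2,3$\\
${\rm E}_8$ & $8,2$ & $\Lm_5-\Lm_1-\Lm_2$,\ \ $\Lm_5-2\Lm_2$\\ \hline
\end{tabular}
\end{center}
For small $\epsilon>0$, choose $w$ such that $w^{-1}(\omega-\epsilon\alpha_r+\epsilon^2\sum_j\Lm_j)$ is dominant. Then $w\Lm_i=\omega$, and $w^{-1}\alpha_j>0$ for all $j\in J$. The positive root $\gamma=w^{-1}\alpha_r$ contains $\alpha_i$ once and satisfies $(\gamma,\alpha_j)\le0$ for $j\ne i$. So $2=(\gamma,\gamma)\le(\gamma,\alpha_i)$, which forces $\gamma=\alpha_i$.

Form a reduced word of $w_0$ consisting, in order of action, of a word for $w$, the ${\rm E}_6$ word above, and a remainder. Reflections lead from $-s_i\Lm_i$ to $-s_r\omega$ along the first part. Along the remainder they lead from $-w_J\omega$ to the highest weight, where $w_J$ is the longest element of $W_J$. So the ${\rm E}_6$ trail extends to a trail, rule (a) still applies, and the result is still not a trail. \qed

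\subsection{Proof of Theorem \ref{holes} for type ${\rm F}_4$}

In both cases we construct two families whose types have an integral midpoint that is not the type of a family. By Lemma \ref{chain} (1), this proves the theorem.

The word (\ref{f4word}) is reduced and equals
\[
[\,3,2,4,3,1,2,3,4,1,2,3,2,1,2,3,2\mid3,4,3,2,3,1,2,4\,].
\]
We unfold it to ${\rm E}_6$, replacing $1,2,3,4$ by $6,\,3,\,(2,4),\,(1,5)$. Time still counts the letters of the ${\rm F}_4$ word, but vertices now refer to ${\rm E}_6$. Let $\zeta^+$ be $0$ on $\alpha_3$ and $1$ on the other simple roots. Then $\zeta=w_{16}\zeta^+$ has the values $(3,1,-3,1,3,-4)$.

Let $H=\C^2$, with three distinct lines $K,K',C$. Define a module $B$ by
\[
K\hookrightarrow H\xrightarrow{\rm id}H\xleftarrow{\rm id}H\hookleftarrow K'
\]
on the vertices $1,\dots,5$, together with the projection $B(3)\to B(6)=H/C$. All other maps are zero. A submodule whose space at $3$ is a line has $\zeta\le-1$, and the other proper non-zero submodules clearly have $\zeta<0$. So $B_{16}=B$ by (\ref{stab}).

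At time $16$ let $X=B(6)$, and let $X'$ be the sum of $X$, of $B(3)$, and of the lines $C$ at the vertices $2$ and $4$.

Going backward, Lemma \ref{prop} applies to the letter $3$, after which $Z$ is semisimple. The kernel of $\tau:B_{15}(2)\to B_{14}(2)$ is the kernel of $\out_2$ in $B_{15}$, which is $C$. The same holds at the vertex $4$. So both families vanish at $2$ and $4$ at time $14$.

Going forward, Lemma \ref{prop} applies to the letters $(2,4)$ and $(1,5)$. These create the spaces $K,K'$ and $0,0$. The next letters $(2,4)$ create $H/K$ and $H/K'$. There we let $X$ be zero and $X'$ be everything. Lemma \ref{prop} applies to the following letter $3$, after which $Z$ is semisimple.

Summed over orbits, the dimensions of $X$ and $X'$ differ by $2$ on three intervals and agree on all others. So the midpoint of the types is integral. A family $Y$ of that type would satisfy
\[
\dim Y_k(2)+\dim Y_k(4)=0,\ 1,\ 1\quad\text{for }k=14,\ 16,\ 19,\qquad\dim Y_{16}(3)=1.
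\]
The first two values force one of $Y_{16}(2)$, $Y_{16}(4)$ to be $C$. Hence $Y_{16}(3)=C$. This line has non-zero image in both $H/K$ and $H/K'$, which contradicts the third value. \qed

Following the dimensions of $X$ and $X'$ along the word gives the monomials (\ref{f4mon}).

\subsection{Proof of Theorem \ref{holes} for type ${\rm E}_8$}

The obstruction here consists of five planes in $\C^4$ that no plane meets simultaneously.

{\it Step 1. A module.} Let $H=D\oplus H_0$, where $D$ is a line and $H_0=\C^2\otimes\C^2$. Choose distinct lines $x_1,x_2,x_3$ in the first factor and distinct lines $u_0,u_1,u_2$ in the second. Put $Q_r=x_r\otimes\C^2$ and $C=\C^2\otimes u_0$. Then
\begin{equation}\label{reg}
\text{a plane in $H_0$ that meets each of $Q_1,Q_2,Q_3$ non-trivially is of the form $\C^2\otimes u$.}
\end{equation}
Indeed, three non-zero vectors taken from $Q_1,Q_2,Q_3$ are dependent only if their second factors are proportional. Define
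\[
F_1=x_2\otimes u_2,\quad F_2=Q_2,\quad F_3=Q_2+C,\quad F_4=D+F_3,
\]
\[
F_6=D+Q_1,\quad F_7=x_1\otimes u_1,\quad F_8=D+Q_3.
\]
For $j=4,6,8$ choose $\phi_j:H\to D$ with kernel $C+F_j$, scaled so that $\phi_4+\phi_6+\phi_8=0$. Let $B(5)=H$ and $B(j)=F_j$ for $j\ne5$. The maps pointing toward the vertex $5$ are the inclusions. The maps from $H$ to its neighbours are the $\phi_j$, and all other maps are zero. This is a module, and its dimension vector is the root $\beta=(1,2,3,4,5,3,1,3)$.

{\it Step 2. $B$ is stable for $\zeta_0=(2,2,2,0,-6,2,3,3)$.} We have $\zeta_0(\beta)=0$. Let $Y$ be a proper non-zero submodule and $U=Y(5)$, so that $U\ne0$. If $U=H$, then $Y(4)\supset D+Y(3)$. So $Y$ is proper at a vertex where $\zeta_0>0$, and $\zeta_0(\underline{\dim}\,Y)<0$.

Otherwise it suffices to show that $\sigma(U)<6\dim U$, where
\[
\sigma(U)=\sum_{j\ne5}\zeta_0(\alpha_j)\dim(U\cap F_j).
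\]
If $D\not\subset U$, then all $\phi_j$ vanish on $U$, so $U\subset D+C$. In this case $U$ contains neither $F_1$ nor $F_7$. So $\sigma(U)\le5$ for a line and $\sigma(U)\le11$ for a plane.

If $U=D\oplus U_0$ with $U_0\subsetneq H_0$, then $\sigma(U)=5+\sigma(U_0)$. We check that $\sigma(U_0)\le6\dim U_0$.
\begin{itemize}
\item For lines the maximum is $\sigma(F_1)=6$.
\item The planes $Q_1,Q_2,Q_3$ give $9,10,8$. The planes $\C^2\otimes u$ give $11,12,11$ for $u=u_0,u_1,u_2$, and $9$ otherwise. By (\ref{reg}) any other plane misses some $Q_r$. It gives at most $11$, since $F_7\not\subset F_3$ and since every plane in $F_3$ meets $Q_2$.
\item A general hyperplane gives $11$. A hyperplane contains at most one $Q_r$, and if it contains $Q_3$ then it contains at most one of $F_1,F_7$. So the excess over $11$ is at most $7$.
\end{itemize}

{\it Step 3. The word.} Let $\zeta$ be a generic form near $\zeta_0$ with $\zeta(\beta)=0$ and $\zeta(\alpha_4)>0$. Then $B$ is $\zeta$-stable. Starting from $\zeta$, we can reflect successively at $5,8,4,5$, each time at a negative value. We continue in this way until we reach a dominant form $\zeta^+$, which vanishes on exactly one simple root $\alpha_i$. This process carries $\zeta_0$ to $\Lm_2+\Lm_4$ and $\beta$ to $\alpha_3$, so $i=3$.

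Starting from $\zeta$ again, we can reflect at $6,8,4,3,2,4,3,4,5,6,7,6,5$, each time at a positive value. So there is a reduced word of $w_0$ of the form
\[
[\,\dots,5,4,8,5\mid6,8,4,3,2,4,3,4,5,6,7,6,5,\dots],
\]
and by (\ref{stab}) the module at the bar is $B$.

The first eight letters after the bar create, in turn, the spaces
\[
F_7\oplus H/F_6,\quad H/F_8,\quad F_3\oplus H/F_4,\quad F_2\oplus H/F_4,
\]
\[
F_1\oplus H/F_4,\quad F_2\oplus H/F_3,\quad F_1\oplus H/F_3,\quad F_1\oplus H/F_2.
\]
This follows by taking the cokernels one at a time, and so does the description of the maps, up to sign. The maps toward the vertex $5$ are inclusions on the subspaces $F_j$, and they are induced by the $\phi_j$ on the quotients of $H$. The maps away from $5$ vanish on the subspaces and are the projections on $H$ and its quotients.

Let $H^+$ be the next space at the vertex $5$, and let $H^-$ be the one preceding $H$. Then $\tau:H^+\to H$ has image $D\oplus F_1\oplus F_7$. The map $\tau:H\to H^-$ has kernel $\ker\out_5=D+C$.

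{\it Step 4. Two families.} At the bar, let $X$ consist of $D$ at the vertices $4,5,6,8$. Let $X'$ be obtained from $X$ by enlarging the spaces at $5$ and $6$ to $H$ and $F_6$. We prescribe the two families on six spaces:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
space & $H^-$ & $F_6$ & $H$ & $H/F_8$ & $F_1\oplus H/F_2$ & $H^+$\\ \hline
$X$ & $0$ & $D$ & $D$ & $0$ & $(D+F_2)/F_2$ & $\tau^{-1}D$\\
$X'$ & $\tau H$ & $F_6$ & $H$ & $H/F_8$ & $H/F_2$ & $H^+$\\
difference of dimensions & $2$ & $2$ & $4$ & $2$ & $2$ & $2$\\ \hline
\end{tabular}
\end{center}
At every other letter we use Lemma \ref{prop}. Its hypothesis is trivial when $Z(j)=0$, and the other cases are as follows.

Going forward, the lemma applies to the first letter $6$, because $\phi_6(H)=D$. At the letters $4,3,2,4,3$ the common space is the quotient of $H$ listed above. The prescribed spaces in $H/F_8$ and $F_1\oplus H/F_2$ are the images of the neighbouring spaces, and those in $H^+$ are the preimages of $D$ and $H$. So all of them are admissible. The lemma applies to the last displayed letter $5$, because $H/F_2$ and $H/F_8$ map into $\tau^{-1}D$. After that $Z$ is semisimple.

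Going backward, the prescribed spaces in $H^-$ are the images of $D$ and $H$. The lemma applies to the first displayed letter $5$, because $\tau H$ maps into $D\subset F_6$ and $Z(4)=Z(8)=0$. After that $Z$ is semisimple.

We obtain two families whose dimensions differ only on these six spaces. All the differences are even, so the midpoint of their types is integral.

{\it Step 5. No family has the middle type.} Suppose that $Y$ does, and let $U\subset H$ be its space, of dimension $3$. Either some $\phi_j(U)$ is non-zero or $U=D+C$. In both cases $U=D\oplus U_0$ for a plane $U_0\subset H_0$. The dimensions of $Y$ on the other five spaces give the following conditions.
\begin{itemize}
\item $Y$ has dimension $2$ in $F_6$, so $U_0$ meets $Q_1$.
\item $Y$ has dimension $2$ in $F_1\oplus H/F_2$, so $U_0$ meets $Q_2$.
\item $Y$ has dimension $1$ in $H/F_8$, so $U_0$ meets $Q_3$.
\item $Y$ has dimension $1$ in $H^-$, so $U_0$ meets $C$.
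\item $Y$ has codimension $1$ in $H^+$, so $U_0$ meets $F_1\oplus F_7$.
\end{itemize}
By (\ref{reg}), the first four conditions force $U_0=\C^2\otimes u_0$. But the only decomposable tensors in $F_1\oplus F_7$ lie in $F_1$ or in $F_7$, and their second factors are $u_2$ and $u_1$. This contradicts the fifth condition. \qed

\end{document}
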